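\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\gfp}[1]{\Gamma_{p}{\left({#1}\right)}}
\newcommand{\ph}[2]{{\left({#1}\right)}_{#2}}
\newcommand{\Zp}{\mathbb{Z}_p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A telescoping proof of a congruence of Van Hamme]
{A telescoping proof of Van Hamme's $p$-adic analogue of a formula of Ramanujan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramanujan evaluated a series of fifth powers of binomial coefficients in terms
of the Gamma function. A $p$-adic analogue was conjectured by Van Hamme and
proved by McCarthy and Osburn. We give a short elementary proof, in which one
telescoping identity reduces the truncated series to at most one term.
\end{abstract}

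\maketitle

\section{Introduction}

Among the results which Ramanujan sent to Hardy in 1913 is the evaluation
\begin{equation*}
\sum_{k=0}^{\infty}(4k+1)\binom{-\frac12}{k}^5
=\frac{2}{\Gamma\left(\frac34\right)^4}.
\end{equation*}
In 1997, Van Hamme \cite{VH} conjectured an analogue for a truncation of this
series, with the $p$-adic Gamma function $\Gamma_p$ in the role of $\Gamma$.
His conjecture, labelled (A.2), was settled by McCarthy and Osburn \cite{MO}.

\begin{theorem}\label{main}
For every odd prime $p$,
\begin{equation*}
\sum_{k=0}^{\frac{p-1}{2}}(4k+1)\binom{-\frac12}{k}^5\equiv
\begin{cases}
-\dfrac{p}{\gfp{\frac34}^4} \pmod{p^3} & \text{if } p\equiv1 \pmod 4,\\[12pt]
0 \pmod{p^3} & \text{if } p\equiv3 \pmod 4.
\end{cases}
\end{equation*}
\end{theorem}

The proof in \cite{MO} uses the evaluation of a Gaussian hypergeometric series,
a theorem of Osburn and Schneider \cite{OS} on such series, two harmonic sum
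congruences and Whipple's ${}_6F_5$ transformation. Later proofs avoid finite
fields and give sharper results. Swisher \cite{S} reached the modulus $p^5$ for
$p\equiv1\pmod4$, $p>5$, and Liu \cite{L} determined the sum modulo $p^4$ for
$p\equiv3\pmod4$, $p>3$. Both perturb the parameters of the series by multiples
of $p$, apply Whipple's transformation and then Whipple's ${}_3F_2$ summation,
and compare the perturbed sum with the original one. This method also yields
Theorem~\ref{main}, and is the shortest earlier route known to us, but it relies
on both of Whipple's theorems even modulo $p^3$. There are also proofs through
$q$-analogues \cite{G1,WY}.

Our aim is to prove Theorem~\ref{main} without any transformation or summation
theorem. We shift the lower indices of two of the five binomial coefficients
from $k$ to $k+j$ and $k-j$. This removes the first $j$ terms of the sum. A
telescoping identity, whose boundary term has an explicit factor $p^3$, lets us
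increase $j$ by two at a time. In the end no term is left if $p\equiv3\pmod4$,
and one term is left if $p\equiv1\pmod4$. The identity is checked by hand, no
small prime is exceptional, and we quote only the continuity, functional
equation and reflection formula of $\Gamma_p$.

The strategy of collapsing a truncated sum by Wilf--Zeilberger telescoping
\cite{WZ} is due to Zudilin \cite{Z}, who applied it to the corresponding sum of
cubes, Van Hamme's (B.2). Valloud \cite{V} carried it out for (B.2)--(H.2), and
the form of our argument is closest to his proof of (H.2). We know of no earlier
proof of (A.2) of this kind. Opposite shifts of indices are familiar from the
parametric extensions of Van Hamme's congruences by Guo and others (for (A.2),
see \cite{G2}, which proceeds through a $q$-analogue), and we claim no novelty
for the shifted sums themselves.

Section 2 collects the facts we need about binomial coefficients and $\Gamma_p$.
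Section 3 contains the proof.

\section{Preliminaries}

Throughout, $p$ is an odd prime and congruences are taken in $\Zp$. We write
$\ph{x}{r}:=x(x+1)\dotsm(x+r-1)$. For $r\in\mathbb{Z}$, set
\begin{equation*}
c_r:=\binom{-\frac12}{r},\qquad d_r:=\binom{\frac12}{r},\qquad
w_r:=\frac13\binom{\frac32}{r+1},
\end{equation*}
where a binomial coefficient with negative lower index is zero. Since
$\pm\frac12\in\Zp$, all the $c_r$ and $d_r$ lie in $\Zp$. The rules
$x\binom{x-1}{r-1}=r\binom{x}{r}$ and $x\binom{x-1}{r}=(x-r)\binom{x}{r}$ give,
for every integer $r$,
\begin{equation}\label{w}
\begin{aligned}
d_r&=2(r+1)\,w_r, &\qquad d_{r+1}&=(1-2r)\,w_r,\\
c_{r-1}&=4r(r+1)\,w_r, & c_{r+1}&=(4r^2-1)\,w_r.
\end{aligned}
\end{equation}

The $p$-adic Gamma function (see \cite[Section 11.6]{C}) is the continuous
function $\Gamma_p\colon\Zp\to\Zp^{\times}$ with $\gfp{0}=1$ and
\begin{equation}\label{functional}
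\frac{\gfp{x+1}}{\gfp{x}}=
\begin{cases}
-x & \text{if } x\notin p\Zp,\\
-1 & \text{if } x\in p\Zp.
\end{cases}
\end{equation}
Iterating (\ref{functional}), we obtain
\begin{equation}\label{product}
\prod_{\substack{0\le i<r\\ x+i\notin p\Zp}}(x+i)
=(-1)^r\,\frac{\gfp{x+r}}{\gfp{x}}.
\end{equation}
If $a(x)\in\{1,\dotsc,p\}$ is the residue of $x$ modulo $p$, then the reflection
formula reads
\begin{equation}\label{reflect}
\gfp{x}\gfp{1-x}=(-1)^{a(x)}.
\end{equation}

\section{Proof of Theorem \ref{main}}

Put $n=\frac{p-1}{2}$ and write $p=4m\pm1$. For integers $j\geq0$, define
\begin{equation*}
S_j:=\sum_{k=0}^{n}(4k+1)\,c_k^3\,c_{k+j}\,c_{k-j}.
\end{equation*}
The sum in Theorem~\ref{main} is $S_0$. We will show that
\begin{equation}\label{collapse}
S_0\equiv\frac{\ph{\frac34}{m}^2}{\ph{\frac14}{m}^2}\,S_{2m}\pmod{p^3}.
\end{equation}
The terms of $S_j$ with $k<j$ vanish. If $p=4m-1$, then $2m=n+1$, so
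$S_{2m}=0$ and (\ref{collapse}) is the assertion of the theorem. If $p=4m+1$,
then $2m=n$ and
\begin{equation}\label{last}
S_{2m}=(2p-1)\,c_n^3\,c_{p-1},
\end{equation}
so only a product will remain to be evaluated. We obtain (\ref{collapse}) from
the following recurrence.

\begin{lemma}\label{step}
For every integer $j\geq1$,
\begin{equation*}
(2j-1)^2S_{j-1}\equiv(2j+1)^2S_{j+1}\pmod{p^3}.
\end{equation*}
\end{lemma}

\begin{proof}
For $k\geq0$, let $G(k):=64jk^3c_k^3\,d_{k+j}\,d_{k-j}$, and abbreviate $u=k+j$
and $v=k-j$. As $2(k+1)c_{k+1}=-(2k+1)c_k$, we have
\begin{equation}\label{next}
G(k+1)=-8j(2k+1)^3c_k^3\,d_{u+1}\,d_{v+1}.
\end{equation}
We claim that
\begin{equation}\label{telescope}
(4k+1)c_k^3\left[(2j+1)^2c_{u+1}c_{v-1}-(2j-1)^2c_{u-1}c_{v+1}\right]
=G(k)-G(k+1).
\end{equation}
By (\ref{w}) and (\ref{next}), this is $4c_k^3w_uw_v$ times the polynomial
identity
\begin{multline*}
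(4k+1)\left[(2j+1)^2(4u^2-1)v(v+1)-(2j-1)^2(4v^2-1)u(u+1)\right]\\
=2j\left[32k^3(u+1)(v+1)+(2k+1)^3(2u-1)(2v-1)\right].
\end{multline*}
To verify the latter, regard both sides as polynomials in $j$ over
$\mathbb{Q}(k)$. They have degree at most $6$, and they are odd because
$j\mapsto-j$ interchanges $u$ and $v$. It is therefore enough to compare them at
$j=k+1$, $k-\frac12$ and $k$, that is, at $v=-1$, $\frac12$ and $0$. There both
sides equal, respectively,
\begin{gather*}
-6(k+1)(2k+1)^3(4k+1),\qquad 24k^3(2k-1)(4k+1),\\
2k(2k+1)(2k-1)^2(4k+1).
\end{gather*}
This proves (\ref{telescope}). Now sum it over $0\le k\le n$. Since $G(0)=0$
and $2n+1=p$, equation (\ref{next}) gives
\begin{equation*}
(2j+1)^2S_{j+1}-(2j-1)^2S_{j-1}
=8j\,p^3c_n^3\,d_{n+1+j}\,d_{n+1-j}\in p^3\Zp. \qedhere
\end{equation*}
\end{proof}

Taking $j=2i+1$ in Lemma~\ref{step}, we find
$(4i+1)^2S_{2i}\equiv(4i+3)^2S_{2i+2}\pmod{p^3}$. For $0\le i<m$ the number
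$4i+1$ is less than $p$, hence a unit, and (\ref{collapse}) follows. This
settles the case $p\equiv3\pmod4$.

For the other case we need a known property of $\Gamma_p$. It is usually read
off from a Taylor expansion \cite[Theorem 14]{LR}, but it has a quick direct
proof.

\begin{lemma}\label{midpoint}
If $x\in\Zp$ and $t\in p\Zp$, then
$\gfp{x+t}\gfp{x-t}\equiv\gfp{x}^2\pmod{p^2}$.
\end{lemma}

\begin{proof}
By (\ref{functional}) and (\ref{reflect}),
$\gfp{t}\gfp{-t}=-\gfp{t}\gfp{1-t}=1$, which is the case $x=0$. Replacing $x$ by
$x+1$ multiplies the two sides by $x^2-t^2$ and $x^2$ if $x$ is a unit, and
changes neither side otherwise. So the congruence holds for all integers
$x\geq0$, and by continuity for all $x\in\Zp$.
\end{proof}

In view of (\ref{collapse}) and (\ref{last}), the next result finishes the proof
of Theorem~\ref{main}.

\begin{prop}\label{value}
If $p=4m+1$, then
\begin{equation*}
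\frac{\ph{\frac34}{m}^2}{\ph{\frac14}{m}^2}\,(2p-1)\,c_n^3\,c_{p-1}
\equiv-\frac{p}{\gfp{\frac34}^4}\pmod{p^3}.
\end{equation*}
\end{prop}

\begin{proof}
For $t\in p\Zp$, consider the unit
\begin{equation*}
R(t):=\frac{\gfp{\frac12+t}}{\gfp{\frac12}\gfp{t}}.
\end{equation*}
Lemma~\ref{midpoint}, with $x=\frac12+t$ and with $x=t$, shows that
\begin{equation}\label{double}
R(2t)\equiv R(t)^2\pmod{p^2}.
\end{equation}
By (\ref{reflect}), we have $\gfp{\frac12}^2=-1$ and
$\gfp{\frac14}^2\gfp{\frac34}^2=1$. We now apply (\ref{product}), recalling
that $n$ is even and $\gfp{1}=-1$. The only factor divisible by $p$ in the
rising factorials below is the factor $\frac p2$ of $\ph{\frac12}{p}$. Thus
\begin{align*}
\frac{\ph{\frac34}{m}}{\ph{\frac14}{m}}
&=\frac{\gfp{\frac14}\gfp{\frac12+\frac p4}}{\gfp{\frac34}\gfp{\frac p4}}
=\frac{\gfp{\frac14}\gfp{\frac12}}{\gfp{\frac34}}\,R\left(\tfrac p4\right),\\
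c_n=\frac{\ph{\frac12}{n}}{\ph{1}{n}}
&=-\frac{\gfp{\frac p2}}{\gfp{\frac12}\gfp{\frac12+\frac p2}}
=\frac{1}{R\left(\frac p2\right)},\\
(2p-1)\,c_{p-1}=\frac{2\ph{\frac12}{p}}{\ph{1}{p-1}}
&=\frac{p\,\gfp{\frac12+p}}{\gfp{\frac12}\gfp{p}}=p\,R(p).
\end{align*}
The left-hand side of the proposition is therefore equal to
\begin{equation*}
-\frac{p}{\gfp{\frac34}^4}\cdot
\frac{R\left(\frac p4\right)^2}{R\left(\frac p2\right)}\cdot
\frac{R(p)}{R\left(\frac p2\right)^2},
\end{equation*}
and by (\ref{double}) each of the last two factors is $1$ modulo $p^2$.
\end{proof}

\end{document}
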